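\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{convention}[thm]{Convention}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\bA}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\lt}{\operatorname{lt}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[Supertropicalization and the Hasse principle]
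{Supertropicalization and the Hasse Principle\\ in Residue Characteristic Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a function field in one variable over a complete discretely valued
field, or the fraction field of a two-dimensional complete local domain. We
prove that a nondegenerate quadratic form of dimension at least $3$ over $F$ is
anisotropic iff there is a divisorial valuation at which all its
supertropicalizations are quasilinear. In classical terms, isotropy over $F$
obeys the Hasse principle for divisorial valuations. The residue field is
arbitrary. This removes the hypothesis that $2$ be invertible from theorems of
Colliot-Th\'el\`ene--Parimala--Suresh, Harbater--Hartmann--Krashen and
Becher--Grimm--Gupta.

The main step is a uniformization theorem, along a valuation of a regular
surface, for forms which satisfy the strict Cauchy-Schwarz inequality. In the
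last section we show that the principle fails over a ground field with a
nondiscrete valuation.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section*{Introduction}

Let $F$ be a field of any characteristic and $q:V\to F$ a quadratic form on a
finite dimensional vector space, with \textbf{companion}
\begin{equation}
b(x,y)=q(x+y)-q(x)-q(y).
\end{equation}
We call $q$ \textbf{nondegenerate} if its projective quadric is smooth. This
means that $b(x,\cdot)\ne0$ for every isotropic vector $x\neq0$ over every
extension of $F$. Given a valuation $v$ of $F$, written additively, a pair
$(x,y)$ of nonzero vectors is \textbf{weakly CS} if it satisfies the
Cauchy-Schwarz inequality
\begin{equation}\label{eq:CS}
v\big(b(x,y)^2\big)\ \ge\ v\big(q(x)q(y)\big).
\end{equation}
The pair is \textbf{CS} if the inequality is strict, and \textbf{excessive} if
it fails.

These notions come from the work of Izhakian, Knebusch and Rowen
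\cite{QF1,QF2}. Applying a supervaluation which covers $v$ to the coefficients
of $q$ in a base, they obtain a quadratic form over a supertropical semiring, a
\textbf{supertropicalization} of $q$ at $v$. They show that excessive pairs are
the obstruction to its being \textbf{quasilinear}, i.e., additive
\cite[\S1]{QF2}. For binary forms they examine how it depends on the base, and
they find forms all of whose supertropicalizations are quasilinear
\cite[Proposition 4.1]{QF2}. They also expect their theory to bear on the
arithmetic of quadratic forms over fields. We show that over a large class of
two-dimensional fields this quasilinearity decides whether $q$ is isotropic.

Let $R$ be an excellent henselian local domain, for example a complete
noetherian one, with residue field $\kappa$. We consider two cases.
\begin{description}
\item[Case I] $R$ is a discrete valuation ring, and $F$ is a function field in
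one variable over $\Frac R$.
\item[Case II] $R$ has dimension $2$, and $F=\Frac R$.
\end{description}
Let $\Omega(F/R)$ be the set of discrete valuations of $F$ which dominate $R$
and whose residue field is transcendental over $\kappa$. We call them
\textbf{divisorial}. Our main result (Theorem~\ref{thm:hasse}) is the following.
\begin{quote}
\emph{A nondegenerate quadratic form of dimension $\ge3$ over $F$ is isotropic
iff it is isotropic over the completion $F_w$ for every $w\in\Omega(F/R)$.
Equivalently, it is anisotropic iff at some $w\in\Omega(F/R)$ all its
supertropicalizations are quasilinear.}
\end{quote}
Nothing is assumed about $\kappa$. It may have characteristic $2$ and any
degree of imperfection, and $F$ may then have characteristic $0$ or $2$.

For $R$ complete and $\operatorname{char}\kappa\ne2$, the Hasse principle with
respect to all discrete valuations is due to Colliot-Th\'el\`ene, Parimala and
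Suresh in Case I \cite[Theorem 3.1]{CTPS}. In Case II, with $R$ regular or
equicharacteristic, it is due to Harbater, Hartmann and Krashen
\cite[Corollary 4.7]{HHK15}. Becher, Grimm and Gupta recently reduced the set of
valuations to $\Omega(F/R)$, again for $\operatorname{char}\kappa\neq2$
\cite{BGG}. Gille and Parimala treat all twisted flag varieties in Case I
\cite{GP}, under a hypothesis which excludes $\operatorname{char}\kappa=2$.

Without restriction on $\kappa$, one has in Case I a principle with respect to
\emph{all} valuations of rank one, due to Mehmeti \cite[Corollary 3.19]{Meh},
cf.\ also \cite[Theorem 7.1]{BDD} and \cite{GP}. The nondiscrete valuations
occurring there are an obstacle in dyadic applications \cite[\S1]{BDM}.
Harbater, Hartmann, Karemaker and Pop leave open whether such principles are
equivalent to those for discrete valuations \cite[Introduction]{HHKP}.
Theorem~\ref{thm:locloc} settles this for quadrics.

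When $2$ is invertible, one diagonalizes $q$ and turns the coefficients into
monomials by blowing up. In residue characteristic $2$ this is not enough.
There are forms for which \emph{every} pair is CS. Their anisotropy at $v$ may
be caused by defect, and is then not visible in the leading coefficients of any
base. We change the base and blow up alternately, and prove that the anisotropy
becomes visible at a divisorial valuation after finitely many steps.

\medskip
We proceed as follows. In \S\ref{sec:pairs} we split off from $q$ a part on
which all pairs are CS. In \S\ref{sec:charts} we follow a valuation through
weighted blowups of a regular surface. In \S\ref{sec:clean} we define
\emph{clean bases} and show that, because of the strict Cauchy-Schwarz
inequality, they survive these blowups.

The key step is in \S\ref{sec:level}. We enlarge a clean base by one vector,
and measure the obstruction by an integer, the \emph{level}. A blowup of degree
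$D$ divides the level by at least $D$. The alternation of cleaning and blowing
up is modelled on the resolution of double points of surfaces (cf.\ \cite{Lip}),
and the word ``clean'' is borrowed from Kato's ramification theory \cite{Kato}.
The outcome is the Uniformization Theorem~\ref{thm:unif}, valid over every
two-dimensional regular local ring.

In \S\ref{sec:hasse} we deduce the Hasse principle by the patching method of
\cite{HHK09}. We carry out the patching in full, to cover both cases in all
characteristics. In \S\ref{sec:example} we construct a form of dimension $5$
over $K(T)$, with $K$ complete but not discretely valued, which is anisotropic
at exactly one point of the Berkovich line. That point is neither discrete nor
residually transcendental.

\begin{notation}
$\N_0=\{0,1,2,\dots\}$. For a valuation $v$ of $F$ we denote by $\cO_v$ its
valuation ring and, if $v$ has rank one, by $F_v$ the completion. For a ring $G$
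of characteristic $2$, $G^2$ is the subring of squares. If $b(x,y)\ne0$, we put
$$c(x,y):=q(x)q(y)/b(x,y)^2 .$$
Thus $(x,y)$ is excessive at $v$ iff $b(x,y)\neq0$ and $v(c(x,y))>0$.
\end{notation}

\section{Pairs of vectors over a valued field}\label{sec:pairs}

The facts in this section are essentially classical, cf.\ \cite{Spr,ET}. We give
them in the form needed later.

\begin{lemma}\label{lem:hensel}
Let $(B,\mathfrak a)$ be a henselian pair, where $B$ is a domain with
$F\subset\Frac B$. If $c(x,y)\in\mathfrak a$ for some pair $(x,y)$, then $q$ is
isotropic over $\Frac B$.
\end{lemma}

\begin{proof}
Put $c=c(x,y)$ and $\beta=b(x,y)$. The vectors $x,y$ are linearly independent,
since otherwise $4c=1$. We may assume that $q(x)\ne0$. There is $z\in B$ with
$z^2+z+c=0$, and
$$q\Big(\frac{z\beta}{q(x)}\,x+y\Big)=\frac{\beta^2}{q(x)}\,(z^2+z+c)=0.\qedhere$$
\end{proof}

As in \cite[\S4]{QF2}, supertropicalizations at $v$ are taken with respect to a
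tangible supervaluation covering $v$, with values in a tangible supersemifield.

\begin{prop}\label{prop:dict}
Let $v$ have rank one, and let $q$ be nondegenerate. The following are
equivalent.
\begin{enumerate}
\item[(i)] $q$ is anisotropic over $F_v$.
\item[(ii)] No pair of vectors in $V$ is excessive at $v$.
\item[(iii)] All supertropicalizations of $q$ at $v$ are quasilinear.
\end{enumerate}
\end{prop}

\begin{proof}
Lemma~\ref{lem:hensel} gives (i) $\Rightarrow$ (ii). If $x\ne0$ is isotropic
over $F_v$, choose $y$ with $b(x,y)\ne0$. Every pair in $V$ close to $(x,y)$ is
excessive. This proves (ii) $\Rightarrow$ (i).

If all pairs in a base are weakly CS, the diagonal terms of the
supertropicalization absorb the mixed terms \cite[Theorem 1.12]{QF2}, and so it
is quasilinear. On the other hand, an excessive pair is linearly independent and
extends to a base. The supertropicalization in that base is not quasilinear
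\cite[Corollary 1.7]{QF2}. Thus (ii) $\Leftrightarrow$ (iii).
\end{proof}

\begin{lemma}\label{lem:bound}
Let $v$ have rank one, and let $q$ be anisotropic over $F_v$. If $W\subset V$ is
a subspace and $e\in V\setminus W$, then $v(q(e+x))$ is bounded from above for
$x\in W$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:hensel} all pairs in $V\otimes F_v$ are weakly CS. Hence
$\frac12v\circ q$ is an ultrametric norm on $V\otimes F_v$. In a finite
dimensional normed space over a complete field every subspace is closed.
\end{proof}

\begin{defn}
The form $q$ is \textbf{CS at} $v$ if every pair of nonzero vectors, including
each pair $(x,x)$, is CS. A form over a local ring is \textbf{unimodular} if its
companion has invertible determinant.
\end{defn}

A form which is CS at $v$ is anisotropic, and unless $V=0$ we have $v(2)>0$.

\begin{lemma}\label{lem:split}
Let $v$ be any valuation. If $q$ is anisotropic and has no excessive pair at
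$v$, then
\begin{equation}\label{eq:split}
q\ \cong\ d_1\psi_1\perp\dots\perp d_l\psi_l\perp q_0
\end{equation}
with $d_j\in F^*$, the $\psi_j$ unimodular over $\cO_v$, and $q_0$ CS at $v$.
\end{lemma}

\begin{proof}
If $v(2)=0$, diagonalize $q$. Let $v(2)>0$, and suppose that equality holds in
\eqref{eq:CS} for some pair $(x,y)$. Then $c=c(x,y)$ and $1-4c$ are units of
$\cO_v$. So $x,y$ span a plane, on which $q\cong q(x)(X^2+XY+cY^2)$. Split off
this plane and use induction.
\end{proof}

\section{Charts along a valuation}\label{sec:charts}

\begin{convention}\label{conv:A0}
In \S\S\ref{sec:charts}--\ref{sec:unif}, $A_0$ is a two-dimensional regular
local ring with fraction field $F$. The valuation $v$ dominates $A_0$, and its
residue field is algebraic over that of $A_0$.
\end{convention}

\begin{defn}
A \textbf{chart} is a pair $(A,s)$, where $(A,\fm)$ is a two-dimensional regular
local ring with $A_0\subset A\subset F$ which is dominated by $v$, and
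$s\in\fm\setminus\fm^2$. Let $w$ be the $s$-adic valuation of $F$. The chart is
\textbf{exceptional} if $w$ dominates $A_0$ and its residue field is
transcendental over that of $A_0$.
\end{defn}

Given a chart, we put $k=A/\fm$, and $t$ denotes an element with $\fm=(s,t)$. We
write $g\mapsto\bar g$ for reduction modulo $s$, and $\ord$ for the valuation of
the discrete valuation ring $\bar A=A/sA$. The formula
\begin{equation}\label{eq:omega}
\omega(g)=\Big(w(g),\ \ord\overline{g/s^{w(g)}}\Big)\in\Z^2
\end{equation}
defines a valuation of $F_w$ with residue field $k$. Here $\Z^2$ is ordered
lexicographically.

Assume for the moment that $v$ has rank one. Replacing $t$ by $t+s$ if
necessary, we arrange that
$$\theta:=v(s)/v(t)\ \ge\ 1 .$$
Let $u$ be the monomial valuation of $A$ with $u(s)=\theta$, $u(t)=1$. Its graded
ring is the polynomial ring $k[S,T]$ with $\deg S=\theta$, $\deg T=1$. A nonzero
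$g\in A[1/s]$ has an initial form $\ini(g)$ of degree $u(g)$ in
$$G:=k[S^{\pm1},T].$$
Directly from the definition of $u$ we have
\begin{equation}\label{eq:u}
v(g)\ge u(g)\,v(t)\quad(g\in A[1/s]),\qquad\qquad
u(g)\le\ord\bar g\quad(g\in A).
\end{equation}

Let $\theta=p/r$ be rational, with $p,r\geq1$ coprime. Choose integers
$\alpha,\beta$ with $\alpha p+\beta r=1$, taking $\alpha=1$, $\beta=0$ if
$\theta=1$. Put
$$s'=s^\alpha t^\beta,\qquad\tau=t^p/s^r,\qquad B=A[s',\tau^{\pm1}].$$
Then $s=s'^p\tau^{-\beta}$ and $t=s'^r\tau^\alpha$. Both $u$ and $v$ vanish at
$\tau$ and are positive at $s'$, and $u(s')=1/r$. Since $\fm\subset s'B$, the
ring $B/s'B$ is generated over $k$ by $\tau^{\pm1}$. The residue of $\tau$ at
$u$ is transcendental over $k$. Hence $B/s'B=k[\tau^{\pm1}]$ is a Laurent
polynomial ring, and $s'B$ is the center of $u$ on $B$. The residue of $\tau$ at
$v$ is algebraic over $k$, with minimal polynomial $\Pi$, say. So the center of
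$v$ on $B$ is a maximal ideal, generated by $s'$ and a lift of $\Pi(\tau)$. Let
$A'$ be the localization of $B$ at this ideal.

Then $(A',s')$ is an exceptional chart. Marking its data by a prime, we have
$$w'=ru,\qquad\bar A'=k[\tau^{\pm1}]_{(\Pi)},\qquad A[1/s]\subset A'[1/s'].$$

\begin{defn}
We call $(A',s')$ the \textbf{successor} of $(A,s)$, and $D:=p\deg\Pi$ the
\textbf{degree} of the step.
\end{defn}

If $D=1$, then $p=r=1$ and $s'=s$. For a homogeneous
$h\in k[S^{\pm1},T^{\pm1}]$ put
$$h^\flat:=h/(S^\alpha T^\beta)^{r\deg h}\in k[\tau^{\pm1}],$$
where $\tau$ is identified with $T^p/S^r$. Since $s'B$ is the center of $u$,
every nonzero $g\in A[1/s]$ satisfies
\begin{equation}\label{eq:flat}
g/s'^{\,ru(g)}\in A',\qquad\text{with residue }\ini(g)^\flat\text{ in }\bar A'.
\end{equation}
If $h\in G$ is homogeneous and nonzero, then $h^\flat$ is a power of $\tau$
times a polynomial of degree at most $(\deg_Th)/p$. Hence
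\begin{equation}\label{eq:count}
D\cdot\ord'(h^\flat)\ \le\ \deg_Th .
\end{equation}

Starting from any chart and passing to successors, we either reach an irrational
$\theta$ or obtain an infinite sequence of charts.

\begin{lemma}\label{lem:inf}
Assume that the sequence is infinite, and let $g\in F^*$. In all sufficiently
late charts $(A,s)$, the element $g$ is a unit times a power of $s$.
\end{lemma}

\begin{proof}
The property passes to successors. We may assume that $g\in A$. Write
$g=s^ag_1$ with $\bar g_1\ne0$, and let $n=\ord\bar g_1$. By
\eqref{eq:u}--\eqref{eq:count} the corresponding number in the successor
satisfies $n'\le n/D$. If $D\ge2$ infinitely often, we reach $n=0$. Otherwise
$s$ is eventually constant. As long as $n>0$, each further step then raises $a$
by $u(g_1)\ge1$, while $a\,v(s)\le v(g)$. Again we reach $n=0$.
\end{proof}

We now admit $v$ of rank one or two. We call $(A,s,t)$ \textbf{monomial} if
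$v(s),v(t)$ are linearly independent over $\Z$. Every nonzero $g\in A$ is a
finite sum of units times distinct monomials in $s,t$, and in a monomial chart
these terms have distinct values. The term of least value defines the leading
term $\lt(g)=\lambda S^iT^j$ with $\lambda\in k^*$. We extend $\lt$
multiplicatively to $F^*$.

The quadratic transform of a monomial chart along $v$ has parameters $(s,t/s)$
or $(t,s/t)$. It is again monomial, with the same residue field and the same
Laurent monomials. It is exceptional with respect to the first parameter, which
we again call $s$.

\begin{lemma}\label{lem:toric}
Let $g\in F^*$. In all sufficiently late quadratic transforms $(A,s,t)$ of a
monomial chart, $g$ is a unit times a Laurent monomial. Moreover $g\in A$ if
$v(g)\ge0$, and $g\in sA$ if $v(g)>0$.
\end{lemma}

\begin{proof}
By the Euclidean algorithm for $(v(s),v(t))$, a Laurent monomial of positive
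value eventually has nonnegative exponents. After one more transform it lies in
$sA$. Apply this to the quotients of the monomials in the numerator and
denominator of $g$ by their leading monomials, and then to the leading monomial
of $g$.
\end{proof}

\section{Clean bases: Definition and persistence}\label{sec:clean}

In this section and the next, $v(2)>0$, the form $q$ is \textbf{CS at $v$}, and
all charts are exceptional. Thus $2\in sA$, and $\bar A$ has characteristic $2$.

\begin{defn}\label{defn:clean}
Let $e_1,\dots,e_n$ be a base of a subspace $W\subset V$. Assume that for some
integers $a_i$ and all $i,j$
\begin{equation}\label{eq:C1}
f_i:=q(e_i)/s^{a_i}\in A,\qquad b(e_i,e_j)^2\in s^{a_i+a_j+1}A .
\end{equation}
Divide the indices into two classes $J$ by the parity of $a_i$.
\begin{enumerate}
\item[a)] The base is \textbf{almost clean} at $(A,s)$ if for each class $J$ and
all $x_i\in\bar A$
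\begin{equation}\label{eq:C2}
\ord\sum_{i\in J}\bar f_ix_i^2\ge2\quad\Rightarrow\quad
\ord x_i\ge1\ \text{ for all }i\in J.
\end{equation}
Then $\eps_i:=\ord\bar f_i\in\{0,1\}$. Let $\lambda_i\in k^*$ be the residue of
$\bar f_i/\bar t^{\,\eps_i}$, and call $(a_i\bmod2,\eps_i)$ the \textbf{type} of
$e_i$.
\item[b)] The base is \textbf{clean} if all $\eps_i$ lie in $\{0,1\}$ and the
$\lambda_i$ of each type are linearly independent over $k^2$.
\end{enumerate}
\end{defn}

A clean base is almost clean, as one sees by looking first at the terms with
$\eps_i=0$ and then at those with $\eps_i=1$. There is the following converse.

\begin{lemma}\label{lem:norm}
An almost clean base can be made clean by first multiplying the $e_i$ by powers
of $s$, so that all $a_i\in\{0,1\}$, and then applying to each class $J$ an
invertible matrix over $A$.
\end{lemma}

\begin{proof}
The map $k^J\to\bar A/(\bar t^{\,2})$, $(x_i)\mapsto\sum\bar f_ix_i^2$, is well
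defined and Frobenius semilinear. It is injective by \eqref{eq:C2}. Choose a
base of $k^J$ which contains a base of the preimage of
$(\bar t)/(\bar t^{\,2})$, and lift it to a base of $A^J$. The new vectors
satisfy \eqref{eq:C1}. Their values $\bar f$ modulo $\bar t^{\,2}$ are given by
the above map, since the mixed terms vanish modulo $s$. By the choice of the
base, the $\lambda_i$ of each type are independent.
\end{proof}

\begin{prop}\label{prop:persist}
Let $v$ have rank one, and let $e_1,\dots,e_n$ be clean at a chart $(A,s)$ with
successor $(A',s')$. Put $h_i=\ini q(e_i)$, which has degree
$\theta a_i+\eps_i$.
\begin{enumerate}
\item[a)] $u(b(e_i,e_j)^2)>u(q(e_i)q(e_j))$ for all $i,j$.
\item[b)] If $\xi_i\in G$ and $\sum_{i\le n}h_i\xi_i^2\in S^ak[S,T]$, then
$\xi_i^2\in S^{a-a_i}k[S,T]$ for all $i$.
\item[c)] The $h_i$ are part of a homogeneous base $(h_j\mid j\in I)$ of $G$ over
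$G^2$, such that in any expansion $h=\sum h_j\xi_j^2$ we have
$2\deg_T\xi_j\le\deg_Th$.
\item[d)] Let $j$ run through the indices in $I$ for which $r\deg h_j$ has a
given parity. For $x_j\in\bar A'$, almost all zero, and $l\in\N_0$,
$$\ord'\sum h_j^\flat x_j^2\ge2l\quad\Rightarrow\quad
\ord'x_j\ge l\ \text{ for all }j.$$
\item[e)] The base $e_1,\dots,e_n$ is almost clean at $(A',s')$, with
$a_i'=r\deg h_i$ and $\bar f_i'=h_i^\flat$.
\end{enumerate}
\end{prop}

\begin{proof}
a): Write $b(e_i,e_j)=s^dg$ with $g\in A$ and $2d\ge a_i+a_j+1$. If the claim
fails, then $\theta+2u(g)\le\eps_i+\eps_j\le2$. So $u(g)<1$, and $g$ is a unit.
By \eqref{eq:u},
$$v(b(e_i,e_j)^2)=u(b(e_i,e_j)^2)\,v(t)\le u(q(e_i)q(e_j))\,v(t)
\le v(q(e_i)q(e_j)).$$
This is impossible, since the pair $(e_i,e_j)$ is CS.

b): Order monomials lexicographically, with the exponent of $S$ first. The
lowest term of $h_i$ is $\lambda_iS^{a_i}T^{\eps_i}$. As the base is clean, the
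lowest terms of the summands $h_i\xi_i^2$ cannot cancel. This proves b), and
also that the $h_i$ are linearly independent over $G^2$.

c): The $h_i$ lie in $N=k[S^{\pm1}]\oplus k[S^{\pm1}]T$, which is a graded vector
space over the graded field $k^2[S^{\pm2}]$. Extend them to a homogeneous base of
$N$. The claim follows from $G=\bigoplus_{l\ge0}T^{2l}N$.

d): The $h_j$ also form a base of $k[S^{\pm1},T^{\pm1}]$ over its subring of
squares. Hence the $h_j^\flat$ of one parity form a base of $k[\tau^{\pm1}]$ over
$k^2[\tau^{\pm2}]$, and so a base of $\bar A'$ over $\bar A'^2$. Divide the given
sum by $\Pi^{2l}$ and use the uniqueness of coordinates.

e): Condition \eqref{eq:C1} follows from a) and \eqref{eq:flat}. Condition
\eqref{eq:C2} follows from d) with $l=1$.
\end{proof}

Thus a subspace which has a clean base at one chart has a clean base at every
later chart. Each of these bases arises from the previous one by a matrix over
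the new ring $A'[1/s']$.

\section{The level of a vector, and its decrease}\label{sec:level}

We keep the assumptions of \S\ref{sec:clean}. In addition $v$ has rank one and
$q$ is anisotropic over $F_v$. We fix a subspace $W\subset V$ with an almost
clean base $e_1,\dots,e_n$ at $(A,s)$, and a vector $e_0\notin W$. Our goal is a
clean base of $W+Fe_0$ at a later chart.

\begin{defn}
A \textbf{candidate} is a pair $(e,a)$ with $e\in e_0+W$ and $a\in\Z$, such that
$$f(e):=q(e)/s^a\in A,\qquad g_i(e):=b(e,e_i)^2/s^{a+a_i}\in A
\quad(1\le i\le n).$$
\end{defn}

No $g_i(e)$ is a unit, since the pair $(e,e_i)$ is CS. If $a+a_i$ is even, then
$g_i(e)$ is a square in $A$. If $a+a_i$ is odd, it lies in $sA$. Hence
\begin{equation}\label{eq:gamma}
\gamma:=\min_i\ord\overline{g_i(e)}\ \in\ \{2,4,6,\dots,\infty\}.
\end{equation}
Consider the $A$-module
$$M:=\Big\{\sum x_ie_i\ \Big|\ x_i^2\in s^{a-a_i}A\Big\}.$$
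For $x\in M$ we have $q(x),\,b(e,x)\in s^aA$ and $b(x,e_i)^2\in s^{a+a_i+1}A$.
So $(e+x,a)$ is again a candidate, with the same $\gamma$. Put
$$\sigma:=\sup_{x\in M}\ \ord\overline{f(e+x)}.$$

\begin{defn}
The \textbf{level} of the candidate is
$$\ell:=\min\big(\gamma/2-1,\ \lfloor\sigma/2\rfloor\big)\in\N_0\cup\{\infty\}.$$
The candidate is \textbf{good} if $\gamma=\infty$ and $\sigma\le1$.
\end{defn}

The operations of Lemma~\ref{lem:norm} do not change the set of candidates, nor
$M$, $\gamma$, $\sigma$. So we may always assume that the base is clean.

\begin{lemma}\label{lem:good}
If $(e,a)$ is good, then $e_1,\dots,e_n,e$ is almost clean.
\end{lemma}

\begin{proof}
Condition \eqref{eq:C1} holds, since $\gamma=\infty$ and $2\in sA$. Let $J$ be
the set of $i$ with $a_i\equiv a\bmod 2$. As $x$ runs through $M$, the element
$\overline{f(e+x)}$ runs through all sums
$\overline{f(e)}+\sum_{i\in J}\bar f_ix_i^2$ with $x_i\in\bar A$. These have
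order at most $1$. So in any sum as in \eqref{eq:C2} of order at least $2$, the
coefficient of $\overline{f(e)}$ is a nonunit. Now apply \eqref{eq:C2} for
$e_1,\dots,e_n$.
\end{proof}

The next theorem is the key to the paper.

\begin{thm}\label{thm:level}
Let $(e,a)$ be a candidate of level $\ell$ for a clean base at $(A,s)$, and let
$(A',s')$ be the successor, of degree $D$. There is a number $m\ge0$, and a
candidate $(e',a')$ at $(A',s')$ with $a'=r(\theta a+m)$, with the following
properties.
\begin{enumerate}
\item[i)] Its level $\ell'$ is finite, and $\ell'\le\ell/D$.
\item[ii)] It is good if $m=0$, and also if $\ell=0$ and $D\ge2$.
\end{enumerate}
\end{thm}

\begin{proof}
For $x\in M$ put
$$m(x)=\min\Big(u(f(e+x)),\ \min_i\big(u(g_i(e+x))-\eps_i\big)\Big).$$
These numbers lie in $\frac1r\Z$. They are nonnegative, as the $g_i$ are
nonunits. They are bounded by Lemma~\ref{lem:bound}, because
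$v(q(e+x))\ge(\theta a+m(x))v(t)$. Let $m$ be their maximum. Replacing $e$ by a
suitable $e+x$, which changes neither $\gamma$ nor $\sigma$, we assume that
$m=m(0)$. Write $f=f(e)$ and $g_i=g_i(e)$.

By \eqref{eq:flat}, $(e,a')$ is a candidate at $(A',s')$ for the almost clean
base of Proposition~\ref{prop:persist}.e. We take $e'=e$. By \eqref{eq:u},
\begin{equation}\label{eq:m}
m\le\sigma,\qquad m+\eps_i\le u(g_i)\le\ord\bar g_i .
\end{equation}
If $\ell$ is finite, then $\sigma\le2\ell+1$ or $\gamma=2\ell+2$. In view of
\eqref{eq:m} this gives:
\begin{equation}\label{eq:alt}
m<2\ell+2,\quad\text{or else}\quad
m=2\ell+2=u(g_i)\text{ for some $i$ with }\eps_i=0.
\end{equation}

\medskip\noindent
\emph{Case 1: $u(g_i)=m+\eps_i$ for some $i$.}
For every such $i$ we have $\bar g_i'=(S^{a+a_i}\ini g_i)^\flat$. So
\eqref{eq:count} gives
$$D\gamma'\le\deg_T\ini g_i\le\lfloor m+\eps_i\rfloor .$$
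Hence $\ell'$ is finite. Also $m\ne0$, since $\gamma'\ge2$. If $\ell$ is finite,
then by \eqref{eq:alt} we can choose $i$ so that the right hand side is at most
$2\ell+2$. Therefore
$$0\le\ell'\le\gamma'/2-1\le(\ell+1)/D-1\le\ell/D.$$
This proves i). It also shows that Case 1 does not occur under either hypothesis
of ii).

\medskip\noindent
\emph{Case 2: $u(g_i)>m+\eps_i$ for all $i$.}
Now $u(f)=m$ and $\gamma'=\infty$. Put $\mu=\theta a+m=u(q(e))$. By
Proposition~\ref{prop:persist}.c,
$$\ini q(e)=\sum_{j\in I}h_j\xi_j^2$$
with homogeneous $\xi_j\in G$ and $\deg_T\xi_j\le\lfloor m/2\rfloor$.

We claim that $\xi_j\ne0$ for some $j\notin\{1,\dots,n\}$. Suppose not. By
Proposition~\ref{prop:persist}.b there is $x=\sum x_ie_i\in M$ with
$\ini x_i=\xi_i$, where $x_i=0$ if $\xi_i=0$. Each nonzero term $x_i^2q(e_i)$
has $u$-value $\mu$. By the hypothesis of Case 2 and
Proposition~\ref{prop:persist}.a, all terms $x_ib(e,e_i)$ and
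$x_ix_jb(e_i,e_j)$ have $u$-value greater than $\mu$. Since $k$ has
characteristic $2$, the initial forms of $q(e)$ and $\sum x_i^2q(e_i)$ cancel.
Thus $u(q(e+x))>\mu$. The same two inequalities give
$u(b(e+x,e_i)^2)>\mu+u(q(e_i))$ for all $i$. So $m(x)>m$, a contradiction.

Fix $j_0\notin\{1,\dots,n\}$ with $\xi_{j_0}\neq0$. Let $M'$ be the module
attached to $(e,a')$. For $x\in M'$ the residue of $q(e+x)/s'^{a'}$ has the form
$$\sum_{j\in I}h_j^\flat(\xi_j^\flat)^2+\sum_{i\le n}h_i^\flat y_i^2
\qquad(y_i\in\bar A'),$$
where only indices with $r\deg h_j\equiv a'\bmod2$ occur. The coefficient of
$h_{j_0}^\flat$ does not depend on $x$. Proposition~\ref{prop:persist}.d and
\eqref{eq:count} give
$$\ell'=\lfloor\sigma'/2\rfloor\le\ord'\xi_{j_0}^\flat\le\lfloor m/2\rfloor/D.$$
By \eqref{eq:alt} we have $\lfloor m/2\rfloor\le\ell$, which proves i). If $m=0$
or $\ell=0$, then $\sigma'\le1$, which proves ii).
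\end{proof}

\begin{cor}\label{cor:inf}
If the sequence of successors is infinite, then $V$ has a clean base at all
sufficiently late charts.
\end{cor}

\begin{proof}
By induction on the dimension, and by the end of \S\ref{sec:clean}, we may assume
that $V=W+Fe_0$, where $W$ has clean bases at all late charts. By
Lemma~\ref{lem:inf} the union of the rings $A[1/s]$ is $F$. So at a late chart
$q(e_0)$ and all $b(e_0,e_i)$ lie in $A[1/s]$, and $(e_0,a)$ is a candidate for
$a\ll0$. We apply Theorem~\ref{thm:level} repeatedly. After one step the level
is finite, and it never increases.

If $D\ge2$ infinitely often, the level reaches $0$, and the next step with
$D\ge2$ yields a good candidate. Otherwise we eventually have $s'=s$ and
$a'=a+m$ with $m\in\N_0$. As $a\,v(s)\le v(q(e))$ is bounded by
Lemma~\ref{lem:bound}, some step has $m=0$, and again we obtain a good
candidate. By Lemmas~\ref{lem:good} and \ref{lem:norm}, $V$ has a clean base at
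one chart, and hence at all later ones.
\end{proof}

\section{Uniformization of anisotropic forms}\label{sec:unif}

We return to Convention~\ref{conv:A0}, with $q$ and the residue characteristic
arbitrary.

\begin{defn}\label{defn:pres}
A \textbf{clean presentation} of $q$ at an exceptional chart $(A,s)$, with second
parameter $t$, is a decomposition \eqref{eq:split} with the following properties.
\begin{enumerate}
\item[1)] The $\psi_j$ are unimodular over $A$, and $d_j\in\{1,s,t,st\}$.
\item[2)] $q_0$ is CS at $v$ and has a clean base $(e_i)$ with all
$a_i\in\{0,1\}$.
\item[3)] Either all $d_j$ lie in $\{1,s\}$, or every $q(e_i)$ is a unit of $A$
times $s^{a_i}t^{\eps_i}$.
\end{enumerate}
\end{defn}

\begin{thm}[Uniformization Theorem]\label{thm:unif}
Assume one of the following.
\begin{enumerate}
\item[a)] $v$ has rank one, and $q$ is anisotropic over $F_v$.
\item[b)] There is a regular parameter $s_0$ of $A_0$, with $A_0/s_0A_0$
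complete, such that $v$ is the valuation \eqref{eq:omega} attached to
$(A_0,s_0)$, and $q$ is anisotropic over the $s_0$-adic completion of $F$.
\end{enumerate}
Then $q$ has no excessive pair at $v$, and $q$ has a clean presentation at some
exceptional chart.
\end{thm}

\begin{proof}
In both cases $v$ extends to a henselian valuation of the completion in
question. By Lemma~\ref{lem:hensel} there is no excessive pair, and so we have a
decomposition \eqref{eq:split}. Let $V_0$ be the space of $q_0$. It is zero
unless $v(2)>0$.

Suppose first that a) holds and that the sequence of successors is infinite. By
Corollary~\ref{cor:inf}, $V_0$ has a clean base at all late charts. Apply
Lemma~\ref{lem:inf} to the $d_j$ and to the nonzero coefficients of the $\psi_j$.
After scaling vectors by powers of $s$, and absorbing units into the $\psi_j$, we
have a clean presentation with all $d_j\in\{1,s\}$.

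In the remaining cases there is a monomial chart. We claim that $V_0$ has a base
whose leading terms $\lt q(e_i)$ are linearly independent over the squares of
$k[S^{\pm1},T^{\pm1}]$. Let $e_1,\dots,e_n$ be such a base of a subspace $W$, and
let $e_0\in V_0\setminus W$. Suppose that $e\in e_0+W$ cannot be added to it. Then
$\lt q(e)=\sum\lt(q(e_i)x_i^2)$, where each $x_i$ is zero or a unit times a
Laurent monomial, and all nonzero summands have the same monomial. Since $q_0$ is
CS and $v(2)>0$, it follows that
\begin{equation}\label{eq:improve}
v\Big(q\Big(e+\sum x_ie_i\Big)\Big)>v(q(e)).
\end{equation}
We show that $e$ can be chosen so that this is impossible.

\medskip\noindent
\emph{Case a).} By Lemma~\ref{lem:toric} we may assume that $q(e_i)$ is a unit
times a Laurent monomial $\mu_i$, and that $b(e_i,e_j)^2\in\mu_i\mu_jA$, for
$0\le i,j\le n$. Let
$$M=\Big\{\sum_{i\geq1}x_ie_i\ \Big|\ x_i^2\mu_i\in\mu_0A\Big\}.$$
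Then $q(e_0+M)\subset\mu_0A$. The values of $v$ on $\mu_0A\setminus\{0\}$ lie in
$v(\mu_0)+\N_0v(s)+\N_0v(t)$, and only finitely many of them lie below a given
bound. By Lemma~\ref{lem:bound} some $e\in e_0+M$ maximizes $v(q(e))$. The
leading monomial of $q(e)$ lies in $\mu_0A$. So the vector $\sum x_ie_i$ in
\eqref{eq:improve} would lie in $M$, contrary to the choice of $e$.

\medskip\noindent
\emph{Case b).} Let $z$ be the $s_0$-adic valuation. By Lemma~\ref{lem:bound},
$z\circ q$ attains a maximum $a$ on $e_0+W$, at $e$, say. All pairs are weakly CS
at $z$. Hence $L=\{y\in V_0\mid z(q(y))\ge a\}$ and
$L^+=\{y\in V_0\mid z(q(y))>a\}$ are $\cO_z$-modules. The form $q/s_0^a$ induces
an anisotropic form on $L/L^+$, a finite dimensional space over the complete field
$\Frac(A_0/s_0A_0)$. By the choice of $a$, the class of $e$ is not in the image of
$L\cap W$. Lemma~\ref{lem:bound}, applied to this residue form, shows that the
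second coordinate of $v\circ q$ is bounded on $e+(L\cap W)$. So $v\circ q$
attains a maximum on $e_0+W$, and there \eqref{eq:improve} is impossible.

\medskip
This proves the claim. Apply Lemma~\ref{lem:toric} to the $q(e_i)$, the $d_j$,
the nonzero coefficients of the $\psi_j$, and the nonzero quotients
$b(e_i,e_j)^2/q(e_i)q(e_j)$. These quotients then lie in $sA$. After scaling
vectors by monomials we have a clean presentation, in which the second
alternative of 3) holds.
\end{proof}

\begin{thm}\label{thm:local}
Under the hypotheses of Theorem~\ref{thm:unif}, $q$ is anisotropic over $F_w$ for
some discrete valuation $w$ which dominates $A_0$ and whose residue field is
transcendental over that of $A_0$.
\end{thm}

\begin{proof}
Take a clean presentation at $(A,s)$, and let $w$ be the $s$-adic valuation. For
$(a,\eps)\in\{0,1\}^2$ let $V_{a,\eps}$ be spanned by the spaces of the $\psi_j$
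with $d_j=s^at^\eps$ and by the $e_i$ of type $(a,\eps)$. Let $\chi_{a,\eps}$ be
the form over $k$ which is the orthogonal sum of the reductions of these $\psi_j$
and of $\sum\lambda_iX_i^2$, taken over these $i$.

We claim that $\chi_{a,\eps}$ is anisotropic. As the base is clean, a nontrivial
zero $\bar x$ must have a nonzero component in the space of some $\psi_j$. Then
there is $\bar y$ which is not orthogonal to $\bar x$. Moreover, by condition 3),
each $q(e_i)/s^at^\eps$ with $e_i\in V_{a,\eps}$ is then a unit of $A$. Since
$q_0$ is CS, the form $q/s^at^\eps$ on $V_{a,\eps}$ has coefficients in $\cO_v$
and reduces to $\chi_{a,\eps}$. So lifts of $\bar x,\bar y$ form an excessive
pair at $v$, a contradiction.

Let $q^*$ be obtained from $q$ by deleting the mixed terms $b(e_i,e_j)x_ix_j$. On
$V_{a,\eps}$ the form $q^*/s^at^\eps$ has coefficients in the valuation ring of
$\omega$ and reduces to $\chi_{a,\eps}$. For $0\ne x\in V_{a,\eps}\otimes F_w$ it
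follows that $\omega(q^*(x))$ is $(a,\eps)$ plus twice the least value of a
coordinate of $x$. The four spaces $V_{a,\eps}$ are orthogonal for $q^*$, and
their values lie in different classes modulo $2\Z^2$. Thus every nonzero
$x\in V\otimes F_w$ satisfies
$$q^*(x)\ne0,\qquad\omega(q^*(x))\le\omega(q(e_i)x_i^2)\ \text{ for all }i.$$
By \eqref{eq:C1} the deleted terms have larger value than $q^*(x)$. Hence
$q(x)\ne0$.
\end{proof}

\begin{remark}
For $q=q_0$ the proof gives
$$\omega\Big(q\Big(\sum x_ie_i\Big)\Big)=\min_i\ \omega\big(q(e_i)x_i^2\big).$$
So the supertropicalization at $\omega$ in a clean base is quasilinear, and it
computes the ghost value of $q$ at every vector.
\end{remark}

\section{The Hasse principle}\label{sec:hasse}

Let $F/R$ be as in Case I or II of the introduction, and let $q$ be
nondegenerate. A \textbf{model} is a regular integral scheme $X$, projective over
$R$ and with function field $F$, on which $\mathcal I=\fm_R\cO_X$ is invertible.
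We write $\mathcal I=\cO(-C)$, so that $C$ is a projective curve over $\kappa$.
Models exist by Lipman's resolution of excellent surfaces \cite{Lip}. By
Abhyankar \cite{Ab}, every valuation of $F$ whose ring contains $R$ has rank at
most $2$. Those which dominate $R$ and are residually transcendental over $\kappa$
are the valuations of the components of $C$, on the models obtained from $X$ by
repeatedly blowing up closed points. They form the set $\Omega(F/R)$.

\begin{thm}\label{thm:locloc}
Let $R$ be complete. If $q$ is isotropic over $F_w$ for all $w\in\Omega(F/R)$,
then $q$ is isotropic over $F_v$ for every valuation $v$ of rank one with
$R\subset\cO_v$.
\end{thm}

\begin{proof}
Suppose that $q$ is anisotropic over $F_v$. Then $v\notin\Omega(F/R)$. If the
center of $v$ on a model is a closed point $P$, the residue field of $v$ is
algebraic over $\kappa$. So hypothesis a) of Theorem~\ref{thm:unif} holds with
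$A_0=\cO_{X,P}$.

Otherwise $v$ is the valuation of an integral curve $Z\not\subset C$. This curve
is finite over $R$, and so it is the spectrum of a complete local ring. After
blowing up we may assume that $Z$ is regular. Let $P$ be its closed point and
$s_0$ its equation in $A_0=\cO_{X,P}$. Then hypothesis b) holds for the rank two
valuation attached to $(A_0,s_0)$.

In both cases Theorem~\ref{thm:local} gives $w\in\Omega(F/R)$ with $q$ anisotropic
over $F_w$, a contradiction.
\end{proof}

The next proposition follows the method of \cite{HHK09}.

\begin{prop}\label{prop:patch}
Let $R$ be complete and $n=\dim V\ge3$. Assume that on some model $X$ every point
$\xi\in C$ admits a pair $(x,y)$ in $V$ with $c(x,y)$ in the maximal ideal of
$\cO_{X,\xi}$. Then $q$ is isotropic.
\end{prop}

\begin{proof}
\emph{1) The patches.} For each generic point $\eta$ of $C$ choose an affine
neighborhood $\Spec B_U\subset X$ which meets no other component of $C$, and on
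which the function $c(x,y)$ belonging to $\eta$ is regular. Here
$U=C\cap\Spec B_U$. The points $P$ of $C$ outside the sets $U$ are finite in
number, and each component of $C$ contains one of them. Put $B_P=\cO_{X,P}$. From
now on $\xi$ runs through the $U$ and the $P$.

Let $\hO_U$ be the $\mathcal I$-adic completion of $B_U$, and $\hO_P$ the
completion of the local ring $B_P$. These are regular domains of dimension $2$.
By Lemma~\ref{lem:hensel}, $q$ is isotropic over each field $F_\xi=\Frac\hO_\xi$.

A \emph{branch} at $P$ is a height one prime $\wp$ of $\hO_P$ containing $\fm_R$.
Let $\hO_\wp$ be the completed localization, with fraction field $F_\wp$. This
field contains $F_P$. It also contains $F_U$, where $U$ is the set over whose
generic point $\wp$ lies. For a divisor $\Delta$ on $X$ and $N\ge1$, the sheaf
$\mathcal G=\cO(\Delta)/\mathcal I^N\cO(\Delta)$ has the exact sequence
\begin{equation}\label{eq:MV}
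0\to H^0(\mathcal G)\to\prod_\xi\mathcal G\otimes\hO_\xi\to
\prod_\wp\mathcal G\otimes\hO_\wp\to H^1(\mathcal G)\to0 ,
\end{equation}
whose middle map is given by differences. It comes from the sequence of
cohomology with supports in the points $P$, whose complement in $C$ is affine.

\medskip\noindent
\emph{2) A family $f_\xi\in F_\xi$ which agrees in every $F_\wp$ comes from $F$.}
We first show that $F_\xi=F\cdot\hO_\xi$. It suffices to see that each height one
prime $\fp$ of $\hO_\xi$ contains a nonzero element of $B_\xi$. This is clear if
$\fm_R\subset\fp$. Otherwise $\hO_\xi/(\fp+\fm_R\hO_\xi)$ has finite length over
$R$. As $R$ is complete, $\hO_\xi/\fp$ is then finite over $R$, and it has
dimension at most $1$. So $B_\xi$ cannot embed into it: in Case I because $F$ is
transcendental over $\Frac R$, and in Case II because $\dim R=2$.

Hence there is $\Delta$ with $f_\xi\in\cO(\Delta)\otimes\hO_\xi$ for all $\xi$. By
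\eqref{eq:MV} and the theorem on formal functions, the family comes from
$H^0(X,\cO(\Delta))\subset F$.

\medskip\noindent
\emph{3) An additive decomposition.} Choose an ample divisor $H$, whose support
contains no component of $C$, with $H^1(C,\cO(H)|_C)=0$. Since $\mathcal I$ is
generated by global sections and $C$ is a curve, we have
$H^1(C,\cO(H-NC)|_C)=0$ for all $N\ge0$. Put
$$\bA=\prod_\wp F_\wp,\qquad\bA_N=\prod_\wp\mathcal I^N\hO_\wp,$$
$$\mathcal U_N=\prod_U\cO(H-NC)\otimes\hO_U,\qquad
\mathcal W_N=\prod_P\cO(H-NC)\otimes\hO_P .$$
By \eqref{eq:MV}, $\bA_N=\mathcal U_N+\mathcal W_N+\bA_{N+1}$. By completeness,
\begin{equation}\label{eq:add}
\bA_N=\mathcal U_N+\mathcal W_N\qquad(N\ge0).
\end{equation}

\medskip\noindent
\emph{4) Approximation.} Choose nonzero isotropic vectors $x_U\in V\otimes F_U$,
and let $x\in V\otimes\bA$ be their image. There are isotropic vectors
$y_P\in V\otimes F_P$ whose image $y\in V\otimes\bA$ is arbitrarily close to $x$.
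Indeed, over $F_P$ we have $q\cong X_1X_2+q_1(X_3,\dots,X_n)$. The zeros with
$X_1\ne0$ are parametrized by $X_1,X_3,\dots,X_n$. So weak approximation for the
branches at $P$ applies to them. They are dense among all nontrivial zeros over
$F_\wp$, because the punctured cone $q=0$ is smooth and, as $n\ge3$,
geometrically irreducible.

\medskip\noindent
\emph{5) Gluing.} Suppose that $q$ is anisotropic over $F$. Let $z_1,\dots,z_n$
be a base of $V$, and let $r_z(x)=x-b(x,z)z/q(z)$ be the reflection in $z$. For
$\mathbf a=(\mathbf a_1,\dots,\mathbf a_n)\in V^n=F^{n^2}$ put
$$\Psi(\mathbf a)=\prod_{i=1}^n r_{z_i}\,r_{z_i+\mathbf a_i}.$$
This is a rational map to the orthogonal group of $q$, defined over $F$, with
$\Psi(0)=1$. The differential of $\mathbf a\mapsto\Psi(\mathbf a)x$ at $0$ is
$$L(\mathbf a)=\sum_i\frac{b(x,\mathbf a_i)z_i-b(x,z_i)\mathbf a_i}{q(z_i)}.$$
It maps $\bA^{n^2}$ onto $x^\perp$, since at each branch some $b(x,z_i)$ is
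nonzero. Let $\rho$ be a linear section of $L$. Choose $x^*$ with $b(x,x^*)=1$,
and let $\pi$ be the projection onto $x^\perp$ along $x^*$. If $y$ and
$y+\lambda x^*$ are isotropic, then $\lambda(b(y,x^*)+\lambda q(x^*))=0$. So
$\pi$ is injective on the isotropic vectors in some neighborhood $\mathcal N$ of
$x$.

The map
$$\Theta(\mathbf a,\mathbf a')=\rho\pi\big(\Psi(\mathbf a')\Psi(\mathbf a)x-x\big)$$
is analytic near the origin, with differential $\rho L(\mathbf a+\mathbf a')$.
Hence there is $N_0\geq 0$ with the following properties. For $\mathbf a,\mathbf a'$
with coordinates in $\bA_{N_0}$ we have
$\Psi(\mathbf a')\Psi(\mathbf a)x\in\mathcal N$. If moreover
$\mathbf d,\mathbf d'$ have coordinates in $\bA_N$ with $N\ge N_0$, then
$$\Theta(\mathbf a+\mathbf d,\mathbf a'+\mathbf d')\equiv
\Theta(\mathbf a,\mathbf a')+\rho L(\mathbf d+\mathbf d')\mod\bA_{N+1}.$$

By 4) choose $y\in\mathcal N$ such that $\rho\pi(y-x)$ has coordinates in
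$\bA_{N_0}$. Start with $\mathbf a=\mathbf a'=0$. If the error
$\delta=\rho\pi(y-x)-\Theta(\mathbf a,\mathbf a')$ has coordinates in $\bA_N$,
write $\delta=\mathbf d+\mathbf d'$ according to \eqref{eq:add}, and add
$\mathbf d,\mathbf d'$ to $\mathbf a,\mathbf a'$. Since $\delta$ lies in the image
of $\rho$, we have $\rho L\delta=\delta$. So the new error has coordinates in
$\bA_{N+1}$.

In the limit we obtain $\mathbf a$ over $\prod F_U$ and $\mathbf a'$ over
$\prod F_P$ with $\Theta(\mathbf a,\mathbf a')=\rho\pi(y-x)$. By the injectivity
of $\rho$ and the choice of $\mathcal N$, this means that
$\Psi(\mathbf a')\Psi(\mathbf a)x=y$. Thus the vectors $\Psi(\mathbf a_U)x_U$ and
$\Psi(\mathbf a'_P)^{-1}y_P$ agree at all branches. By 2) they come from a nonzero
isotropic vector of $V$, a contradiction.
\end{proof}

We arrive at the main result.

\begin{thm}\label{thm:hasse}
Let $R$ be an excellent henselian local domain with arbitrary residue field, and
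let $F$ be as in Case I or II. For a nondegenerate quadratic form $q$ over $F$ of
dimension at least $3$, the following are equivalent.
\begin{enumerate}
\item[(i)] $q$ is anisotropic over $F$.
\item[(ii)] $q$ is anisotropic over $F_w$ for some $w\in\Omega(F/R)$.
\item[(iii)] At some $w\in\Omega(F/R)$ all supertropicalizations of $q$ are
quasilinear.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition~\ref{prop:dict} gives (ii) $\Leftrightarrow$ (iii), and
(ii) $\Rightarrow$ (i) is trivial. We assume that $q$ is isotropic over all $F_w$
with $w\in\Omega(F/R)$, and prove that $q$ is isotropic.

a) Let $R$ be complete. Let $v$ be any valuation of $F$ dominating $R$, and $v_1$
its coarsening of rank one. By Theorem~\ref{thm:locloc} and
Proposition~\ref{prop:dict} some pair is excessive at $v_1$, and hence at $v$. If
$c(x,y)=0$ for such a pair, then $q$ is isotropic. So we assume that all these
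elements are nonzero.

The valuation rings dominating $R$ form a closed subset of the compact space
$\{0,1\}^F$, and each condition $v(c)>0$ is open in it. So there are finitely many
elements $c_i=c(x_i,y_i)$ such that every $v$ is positive at one of them. By
blowing up, choose a model on which each $c_i$ defines a morphism to
$\mathbb P^1$. Given $\xi\in C$, choose $v$ dominating $\cO_{X,\xi}$, and $i$ with
$v(c_i)>0$. Then $c_i^{-1}\notin\cO_{X,\xi}$, and so $c_i$ lies in the maximal
ideal of $\cO_{X,\xi}$. By Proposition~\ref{prop:patch}, $q$ is isotropic.

b) In general let $X$ be a model. The completion $\widehat R$ is a domain, and
$X\times_R\widehat R$ is regular and connected. So it is a model of a field
$\widehat F=\Frac(F\otimes_R\widehat R)$, which belongs to the same case over
$\widehat R$. Both models have the same closed fiber, and blowups of closed points
commute with the base change. Hence every valuation in
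$\Omega(\widehat F/\widehat R)$ restricts to one in $\Omega(F/R)$. By a), $q$ is
isotropic over $\widehat F$.

Clearing denominators, we find an isotropic vector $\sum\hat r_jx_j$, with
$x_j\in V$ linearly independent over $\Frac R$ and $\hat r_j\in\widehat R$ not all
zero. Expanded in a base of $F$ over $\Frac R$, the equation $q(\sum r_jx_j)=0$ is
a finite system of polynomial equations over $R$. Over an excellent henselian
local ring, solutions of such a system in $\widehat R$ can be approximated by
solutions in $R$ \cite{Pop}. A nonzero solution gives a nonzero isotropic vector
of $V$.
\end{proof}

\section{A nondiscrete ground field: An example}\label{sec:example}

The principle for all valuations of rank one holds for curves over any complete
real-valued field \cite{Meh,BDD}. We show that Theorem~\ref{thm:hasse} does not
extend to this generality. Thus it is not a formal consequence of that principle
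and of the density of residually transcendental valuations.

Fix an irrational number $\rho$. Choose strictly increasing sequences of rational
numbers $\alpha_i\to-\rho$ and $\beta_i\to\rho$, whose reduced denominators are
pairwise distinct primes. In the Hahn series field
$\mathcal H=\mathbb F_2((z^\Q))$, with valuation $v$, put
$$y_1=\sum_iz^{\alpha_i},\qquad y_2=\sum_iz^{\beta_i}.$$
Let $y_1^{(i)},y_2^{(i)}$ be the partial sums over the indices less than $i$. Let
$K_0=\mathbb F_2(z^\Q)$, and let $K$ be the closure of $K_0(y_1^2,y_2^2)$ in
$\mathcal H$. It is complete, with value group $\Q$ and residue field
$\mathbb F_2$.

\begin{lemma}\label{lem:ex}
For $X,Y,Z\in K$ with $(Y,Z)\ne(0,0)$ we have
$$v(X+y_1Y+y_2Z)<\min\big(v(Y)-\rho,\ v(Z)+\rho\big).$$
\end{lemma}

\begin{proof}
Let $g\ne0$ be a polynomial in two variables over $K_0$, and write $y=(y_1,y_2)$.
Expand $g(y)$ in powers of $y_1-y_1^{(i)}$ and $y_2-y_2^{(i)}$, which have values
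$\alpha_i$ and $\beta_i$. For large $i$ the denominators of $\alpha_i,\beta_i$
exceed $\deg g$, and they do not divide the denominators of the values of the
coefficients. So the terms have distinct values, and $v(g(y))$ is the least of
them. Differentiating term by term, we obtain
$$v(\partial_1g(y))\ge v(g(y))-\alpha_i>v(g(y))+\rho,\qquad
v(\partial_2g(y))>v(g(y))-\rho .$$
This proves the claim for $X,Y,Z\in K_0[y_1^2,y_2^2]$, and hence for elements of
the fraction field. By continuity the weak inequality holds over $K$. It is strict
because $\rho\notin\Q$.
\end{proof}

Let $F=K(T)$, and let $v_0$ be the unique real-valued extension of $v$ to $F$ with
$v_0(T)=2\rho$. The form
\begin{equation}\label{eq:ex}
q=(X_1^2+X_1X_2+X_2^2)+(X_3^2+X_3X_4+X_4^2)+T\big(X_5+y_1X_3+y_2T^{-1}X_4\big)^2
\end{equation}
has coefficients in $F$. It is nondegenerate, since the radical of its companion
is the fifth coordinate axis.

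\begin{thm}\label{thm:ex}
The form \eqref{eq:ex} is anisotropic over $F_{v_0}$. It is isotropic over the
completion of $F$ at every other real-valued extension of $v$, and at every
nontrivial valuation which is trivial on $K$. In particular $q$ is anisotropic
over $F$, but it is isotropic at all residually transcendental extensions of $v$
and at all discrete valuations of $F$.
\end{thm}

\begin{proof}
The value group of $v_0$ is $\Gamma=\Q+2\rho\Z$. We extend $v_0$ in the same way
to $\mathcal H(T)$. Clearing denominators and comparing coefficients of powers of
$T$, we see that Lemma~\ref{lem:ex} holds for $X,Y,Z\in F$, with $v_0$ in place of
$v$.

Let all $X_j$ lie in $F$. The first summand of \eqref{eq:ex} has value
$2\min(v_0(X_1),v_0(X_2))$, and similarly for the second. The value of the third
summand is not in $2\Gamma$. If $(X_3,X_4)\ne(0,0)$, it is smaller than the value
of the second, by the lemma. So there is no cancellation, and
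$$v_0(q)\le2\min_{j\le4}v_0(X_j).$$
By continuity this holds over $F_{v_0}$. A zero of $q$ over $F_{v_0}$ therefore has
$X_1=\dots=X_4=0$, and then $X_5=0$.

Now pair the vector $(0,1,0,0,0)$ with $(1,0,1,0,y_1^{(i)})$ and with
$(1,0,0,1,y_2^{(i)}/T)$. The resulting elements $c(x,y)$ are
$$T\big(y_1-y_1^{(i)}\big)^2\qquad\text{and}\qquad
T^{-1}\big(y_2-y_2^{(i)}\big)^2 .$$
At a real-valued extension $v'$ of $v$ their values are $v'(T)+2\alpha_i$ and
$2\beta_i-v'(T)$. If $v'(T)\ne2\rho$, one of them is positive for large $i$, and
Lemma~\ref{lem:hensel} applies.

A nontrivial valuation which is trivial on $K$ has a residue field $K'$ which is
finite over $K$, and hence complete. The residue of $T$ in $K'\cup\{\infty\}$ has
value in $\Q\cup\{\pm\infty\}$. So the same argument applies to the composite
valuation, which is henselian on the completion.

Finally, a residually transcendental extension of $v$ has value group $\Q$, and so
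it differs from $v_0$. A discrete valuation of $F$ is trivial on $K$, because
$K^*$ is $3$-divisible.
\end{proof}

\end{document}
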